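\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}

\newcommand{\Proof}{{\em{Proof. }}}
\newcommand{\QED}{\ \hfill \rule{2mm}{2.25mm} \par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Rm}{Rm}

\numberwithin{equation}{section}

\title{The Optimal $L^2$-Estimate of the Witten Spinor in
Asymptotically Flat Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an asymptotically flat spin manifold of non-negative scalar curvature, we
bound the $L^2$-norm of the Witten spinor on any compact set by the capacity
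of this set, with the Euclidean constant. For a Schwarzschild end, this
removes both the Dirac eigenvalue and the weight from an estimate of Finster
and Kraus, and it gives the best possible bound for every mass and radius.
We also obtain an optimal estimate in terms of the mass alone, and a sharp
weighted Sobolev inequality.
\end{abstract}

\section{Introduction}
The harmonic spinors in Witten's proof of the positive mass
theorem~\cite{W, PT, Ba} carry more information than the sign of the mass.
Bray and Finster~\cite{BF} and Finster and Kath~\cite{FK} used them to
estimate the curvature tensor outside an exceptional set, whose size is
controlled by the mass and the isoperimetric constant. As this constant is
sensitive to the geometry far from the asymptotic end, Finster and
Kraus~\cite{FKr} asked how strongly the interior geometry can influence the
Witten spinor. For a Schwarzschild end they proved a weighted $L^2$-estimate
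in which the interior is represented by a single Dirac eigenvalue.
Finster~\cite{F} then derived curvature estimates involving the same
eigenvalue. In this paper we show that no information on the interior is
needed, we determine the optimal bound, and we extend it to general
asymptotically flat ends.

Let us state the results first in dimension three. Let $(M^3,g)$ be complete
and asymptotically flat with one end, with non-negative scalar curvature and
mass~$m$. A Witten spinor is a solution of $\D\psi=0$ which tends at infinity
to a constant spinor~$\psi_0$ of norm one. Suppose for the moment that the
complement of a compact set~$K$ is the region $r>\rho$ of the Schwarzschild
metric $(1+\frac{m}{2r})^4 g_0$. The main theorem of~\cite{FKr} states that
\begin{equation} \label{old}
\int_K |\psi|^2\, d\mu + \int_{M\setminus K}
\Big| \psi - \Big(1+\frac{m}{2r}\Big)^{-2}\psi_0 \Big|^2 \lambda\, d\mu
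\;\leq\; \frac{c}{\inf\spec(\tilde{\D}^2)}\:.
\end{equation}
Here $\tilde{\D}$ is the Dirac operator of a conformal compactification
$\lambda^2 g$, the weight $\lambda\leq1$ decays like~$r^{-2}$, and $c$ depends
on $m$ and~$\rho$. For fixed $m$ and~$\rho$ the right side can be arbitrarily
large (see Section~\ref{secopt}). The left side cannot, even without the
weight.

\begin{Thm} \label{intro1}
If the end is Schwarzschild as above, every Witten spinor satisfies
\[ \int_K |\psi|^2\, d\mu + \int_{M\setminus K}
\Big| \psi - \Big(1+\frac{m}{2r}\Big)^{-2}\psi_0 \Big|^2 d\mu
\;\leq\; \frac{4\pi}{3}\, \Big(\rho+\frac{m}{2}\Big)^3 . \]
For all $m,\rho>0$, the right side is the supremum of $\int_K|\psi|^2 d\mu$
over all such manifolds.
\end{Thm}
One might expect the Schwarzschild metric itself, continued to $0<r\leq\rho$,
to be extremal. It falls short of the supremum by~$\pi m^3/6$. Our extremal
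sequence is conformal to products of a circle with a very large sphere.

The number $\rho+m/2$ is the capacity of~$K$, normalized such that the
capacity of a Euclidean ball is its radius. Accordingly,
Theorem~\ref{intro1} comes from an inequality which requires no special form
of the end. This inequality is our main result.

\begin{Thm} \label{intro2}
For any asymptotically flat end, every Witten spinor and every compact set
$\Omega\subset M$ satisfy
\[ \int_\Omega |\psi|^2\, d\mu \;\leq\; \frac{4\pi}{3}\, \capa(\Omega)^3 . \]
For a smooth domain~$\Omega$, equality holds if and only if $M$ is Euclidean
space and $\Omega$ is a ball.
\end{Thm}
In Euclidean space $|\psi|\equiv1$, and this is the
Poincar\'e--Faber--Szeg\H{o} inequality~\cite{PS}. For positive mass the
unweighted inequality fails; its deficit for large sets is related to the mass
by work of Jauregui~\cite{J}. The weight $|\psi|^2$ restores the inequality
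for all sets. Applying it to the sublevel sets of~$|\psi|$, we get an estimate
in which the manifold enters through the mass only.

\begin{Thm} \label{intro3}
For any asymptotically flat end and $0<\tau<1$,
\[ \int_{\{|\psi|\leq\tau\}} |\psi|^2\, d\mu \;\leq\;
\frac{\pi\, m^3}{6\,(1-\sqrt{\tau})^3}\:. \]
This bound is optimal for every $m$ and~$\tau$.
\end{Thm}

There are several further consequences. We estimate the deviation of~$\psi$
from its asymptotic form in harmonically flat ends, a case left open
in~\cite{FKr}. We show that the Sobolev inequality holds on~$M$ with the sharp
Euclidean constant if the Lebesgue norm is taken with respect to
$|\psi|^2d\mu$, and we prove a corresponding isoperimetric inequality. Finally,
we remove the volume and spectral bounds from the curvature estimates
of~\cite{F}. The boundary area of the exceptional set is then at most a
dimensional constant times $m^{(n-1)/(n-2)}$. An area bound of this order
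appears in the stability theorem of Wang and Zhang~\cite{WZ}, which extends
that of Dong and Song~\cite{DS}. Those papers use no spinors, and they compare
the metric with the Euclidean metric outside the exceptional set.

All results will be proved in every dimension $n\geq3$. After the preparations
of Section~\ref{secprep}, the idea is to solve the equation
$\D\phi=\chi_\Omega\psi$. The number $I=\int_\Omega|\psi|^2$ then appears
twice: it is the total energy of~$\phi$, and it is the flux of~$\phi$ through
every surface enclosing~$\Omega$. In Section~\ref{secext} we show that this
flux requires an energy proportional to~$I^2$ outside~$\Omega$. Comparing the
two gives the main inequality (Theorem~\ref{thmcap}). In Section~\ref{secdev}
we deduce the estimates in terms of the mass (Theorems~\ref{thmS},
\ref{thmH} and~\ref{thmmass}), and in Section~\ref{secopt} we construct the
extremal sequence. Section~\ref{secappl} contains the applications.

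We point out two places where our constants are not claimed to be optimal:
the deviation estimate in harmonically flat ends (Theorem~\ref{thmH}) and the
isoperimetric inequality (Theorem~\ref{thmiso}). We do not know whether the
latter holds with the Euclidean constant.

\section{Harmonic Spinors and the Capacity} \label{secprep}
\begin{Def}
A complete connected Riemannian manifold $(M^n,g)$ without boundary,
$n\geq3$, is {\bf{asymptotically flat}} with one end if there are a compact
set~$K$ and a chart $x:M\setminus K\to\R^n\setminus\overline{B_\rho(0)}$,
onto, with the following properties. Setting $r=|x|$, the sets
$K_R=K\cup\{r\leq R\}$ are compact,
\[ |g_{ij}-\delta_{ij}| + r\,|\partial g_{ij}| + r^2\,|\partial^2 g_{ij}|
= \mathcal{O}(r^{-\alpha}) \quad\text{for some } \alpha>\frac{n-2}{2}\:, \]
and the scalar curvature~$s$ is integrable.
\end{Def}
Throughout, $M$ is such a manifold which is spin and has $s\geq0$. We write
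$\omega$ for the volume of the unit sphere~$S^{n-1}$ and set
\[ q=\frac{n-1}{n-2}\:,\qquad\text{so that}\qquad 2q-1=\frac{n}{n-2}\:. \]
Our Laplacian is $\Delta=\dive\nabla$. The bracket $\la.,.\ra$ is the real part
of the Hermitian product of spinors. Clifford multiplication is skew-symmetric
with $X\cdot X\cdot=-|X|^2$. Integrals without a specified measure refer to the
Riemannian volume or area.

We recall some standard formulas. Put
$e(\phi)=|\nabla\phi|^2+\frac{s}{4}|\phi|^2$. The Lichnerowicz formula
$\D^2=\nabla^*\nabla+\frac{s}{4}$ implies
\begin{align}
\int_M|\D\phi|^2&=\int_M e(\phi) &&\text{if $\phi$ has compact support},
\label{L1}\\
\tfrac12\,\Delta|\phi|^2&=e(\phi) &&\text{if $\phi$ is harmonic, i.e.\ }
\D\phi=0\:. \label{L2}
\end{align}
On a compact region $\Omega$ with outer normal~$\nu$ we have Green's formula
\begin{equation} \label{green}
\int_\Omega \big(\la\D\phi,\psi\ra-\la\phi,\D\psi\ra\big)
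=\int_{\partial\Omega}\la\nu\cdot\phi,\psi\ra\:.
\end{equation}
For a conformal metric $\tilde g=u^{\frac{4}{n-2}}g$, the spinor bundles can be
identified isometrically in such a way that (see~\cite{Hit, BFGK})
\begin{gather}
\tilde{\D}(u^{-q}\phi)=u^{-\frac{n+1}{n-2}}\,\D\phi\:,\qquad
\tilde s=u^{-\frac{n+2}{n-2}}\,(-4q\,\Delta u+su)\:, \label{conf}\\
\tilde\nabla_X(u^{-q}\phi)=u^{-q}\Big(\nabla_X\phi
-\frac{n\,X(u)\,\phi+X\cdot\nabla u\cdot\phi}{(n-2)\,u}\Big)\:, \label{conn}\\
|u^{-q}\phi|^2\,d\tilde\mu=u^{\frac{2}{n-2}}\,|\phi|^2\,d\mu\:. \label{dens}
\end{gather}

For every constant spinor $\psi_0$ in the asymptotic chart there is a unique
harmonic spinor~$\psi$ on~$M$ which tends to~$\psi_0$ at
infinity~\cite{W, PT, Ba}. If $|\psi_0|=1$, we call it a {\bf{Witten spinor}}.
It satisfies
\begin{equation} \label{witten}
\int_M e(\psi)=\frac{(n-1)\,\omega}{2}\: m\:,
\end{equation}
where the ADM mass is normalized such that the metric
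$(1+\frac{m}{2}r^{2-n})^{\frac{4}{n-2}}g_0$ has mass~$m$; here $g_0$ is the
Euclidean metric. By~(\ref{L2}) and the maximum principle, $|\psi|\leq1$.

The next lemma is the usual consequence of the refined Kato
inequality~\cite{CGH}.
\begin{Lemma} \label{lemkato}
If $\phi$ is harmonic, then $|\phi|^{1/q}$ is subharmonic where $\phi\neq0$.
\end{Lemma}
\Proof At a given point, choose an orthonormal frame such that $\nabla|\phi|$
is a multiple of~$e_1$. The Dirac equation gives
$|\nabla|\phi||^2\leq|\nabla_1\phi|^2\leq(n-1)\sum_{j\geq2}|\nabla_j\phi|^2$,
and hence $|\nabla\phi|^2\geq\frac{n}{n-1}|\nabla|\phi||^2$. Now~(\ref{L2})
yields $|\phi|\,\Delta|\phi|\geq\frac{1}{n-1}|\nabla|\phi||^2$. Since
$1-\frac1q=\frac{1}{n-1}$, this is the assertion.
\QED

We also need the standard solvability of the inhomogeneous Dirac equation.
\begin{Lemma} \label{lemsolve}
For every bounded measurable spinor $f$ of compact support there is a
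continuous spinor $\phi\in W^{1,2}_{\rm loc}\cap L^{\frac{2n}{n-2}}$ which
tends to zero at infinity and satisfies
\[ \D\phi=f\:,\qquad \int_M e(\phi)=\int_M|f|^2\:. \]
\end{Lemma}
\Proof An asymptotically flat manifold satisfies a Sobolev inequality. Together
with~(\ref{L1}), it gives
\begin{equation} \label{qual}
\|\phi\|_{L^{2n/(n-2)}}\leq c(M)\,\|\D\phi\|_{L^2}
\end{equation}
for spinors of compact support. The constant $c(M)$ will not enter any of our
results. Let $\eta_R$ be a cutoff function which equals one on~$K_R$, vanishes
outside~$K_{2R}$ and has $|\nabla\eta_R|=\mathcal{O}(1/R)$. If $\chi\in L^2$ is
orthogonal to $\D(C^\infty_0)$, it is smooth and harmonic. Then
$\|\D(\eta_R\chi)\|_{L^2}\to0$, and $\chi=0$ by~(\ref{qual}). Hence there are
$\phi_j\in C_0^\infty$ with $\D\phi_j\to f$ in~$L^2$. By~(\ref{L1})
and~(\ref{qual}) they converge to a solution $\phi\in L^{2n/(n-2)}$ with the
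stated energy. Elliptic regularity gives $\phi\in W^{1,p}_{\rm loc}$ for all
$p<\infty$, so $\phi$ is continuous. Near infinity $|\phi|^2$ is subharmonic,
and the mean value inequality on unit balls shows that $\phi\to0$.
\QED

\begin{Def}
The {\bf{capacity}} of a compact set $\Omega\subset M$ is
\[ \capa(\Omega)=\frac{1}{(n-2)\,\omega}\;\inf_f\int_M|\nabla f|^2\:, \]
where $f$ runs through the continuous $W^{1,2}$-functions of compact support
with $f\geq1$ on~$\Omega$.
\end{Def}
Smooth test functions give the same infimum. A Euclidean ball of radius~$R$
has capacity~$R^{n-2}$. By a {\em{domain}} we mean a non-empty compact
$n$-dimensional submanifold $\Omega$ with smooth boundary, possibly
disconnected. We call it {\em{full}} if $E=M\setminus\Omega$ is connected.
Adding the bounded components of the complement turns a domain into a full
domain of the same capacity. A full domain has a {\em{capacity potential}}~$h$,
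the harmonic function on~$E$ which equals one on~$\partial\Omega$ and tends to
zero at infinity. It satisfies $0<h<1$ on~$E$ and (see e.g.~\cite{Ba, MMT})
\begin{equation} \label{pot}
h=\big(\capa(\Omega)+o(1)\big)\,r^{2-n}\:,\qquad
\int_{\{h=t\}}|\nabla h|=(n-2)\,\omega\,\capa(\Omega)
\end{equation}
for all regular values $t\in(0,1)$.

\section{The Energy of a Harmonic Spinor in the Exterior Region} \label{secext}
In this section we bound the energy of a decaying harmonic spinor from below.
We work with the metric $\tilde g=h^{\frac{4}{n-2}}g$, which closes up the
asymptotic end and keeps the scalar curvature non-negative. This conformal
change is familiar from the study of the capacity~\cite{MMT}, and
Raulot~\cite{Ra} used it to estimate the first Dirac eigenvalue
of~$\partial\Omega$. We will not need any regularity of~$\tilde g$ at infinity.

\begin{Prp} \label{prpext}
Let $\Omega$ be a full domain with capacity~$C$ and capacity potential~$h$. Let
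$\phi\in L^{\frac{2n}{n-2}}(E)$ be a harmonic spinor on~$E$ with
$\int_Ee(\phi)<\infty$, which is continuous on~$\overline{E}$ and tends to zero
at infinity. Suppose that for some $I\geq0$,
\begin{equation} \label{flux}
\int_{\{h=t\}}|\phi|\;\geq\;I\qquad\text{for all regular values } t\in(0,1)\:.
\end{equation}
Then
\begin{equation} \label{ext}
\int_E e(\phi)\;\geq\;\frac{n-1}{\omega}\:I^2\,C^{-\frac{n}{n-2}}\:.
\end{equation}
If equality holds, then on~$E$
\begin{equation} \label{exteq}
|\phi|=\frac{I}{\omega}\Big(\frac{h}{C}\Big)^{q}\:,\qquad
\nabla_X\phi=\frac{n\,X(h)\,\phi+X\cdot\nabla h\cdot\phi}{(n-2)\,h}\:.
\end{equation}
\end{Prp}
\Proof By~(\ref{conf}), the spinor $\tilde\phi=h^{-q}\phi$ is harmonic for
$\tilde g=h^{\frac{4}{n-2}}g$, and $\tilde s\geq0$. Set $w=|\tilde\phi|^2$.
Applying~(\ref{L2}) in the metric~$\tilde g$, we get
\begin{equation} \label{wsub}
\dive(h^2\nabla w)=h^{\frac{2n}{n-2}}\,\tilde\Delta w
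\;\geq\;2\,h^{\frac{2n}{n-2}}\,|\tilde\nabla\tilde\phi|_{\tilde g}^2\;\geq\;0\:.
\end{equation}
Lemma~\ref{lemkato} and the maximum principle give
$|\phi|^{1/q}\leq h\,\max_{\partial\Omega}|\phi|^{1/q}$. Thus $w$ is bounded.

For regular values $t\in(0,1)$ of~$h$ we set $\nu=\nabla h/|\nabla h|$ and
\[ a(t)=\int_{\{h=t\}}w\,|\nabla h|\:,\qquad
b(t)=\int_{\{h=t\}}\partial_\nu w\:. \]
The function $a$ is bounded by~(\ref{pot}). For regular values $t'<t$, the
divergence theorem and the coarea formula yield
\begin{align}
t^2\,b(t)-t'^2\,b(t')&=\int_{\{t'<h<t\}}\dive(h^2\nabla w)\;\geq\;0\:,
\label{bmon}\\
a(t)-a(t')&=\int_{\{t'<h<t\}}\la\nabla w,\nabla h\ra
=\int_{t'}^t b(\tau)\,d\tau\:. \nonumber
\end{align}
If $b(t)$ were negative, we would have $b(\tau)\leq t^2b(t)/\tau^2$ for almost
all $\tau<t$, and thus $a(t')\to\infty$ as $t'\to0$. This is impossible. Hence
$b\geq0$, and $a$ is non-decreasing.

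Next we bound $a$ from below. For regular values $\tau<t$, the
assumption~(\ref{flux}) and the Schwarz inequality give
\[ I^2\;\leq\;\tau^{2q}\Big(\int_{\{h=\tau\}}\sqrt w\Big)^2
\;\leq\;\tau^{2q}\,a(t)\int_{\{h=\tau\}}\frac{1}{|\nabla h|}\:. \]
We divide by~$\tau^{2q}$ and integrate over $\tau\in(t',t)$. By the coarea
formula,
\[ \frac{n-2}{n}\:I^2\,\Big(t'^{-\frac{n}{n-2}}-t^{-\frac{n}{n-2}}\Big)
\;\leq\;a(t)\,\vol\{t'<h<t\}\:. \]
According to~(\ref{pot}), the volume is
$(\frac{\omega}{n}+o(1))\,(C/t')^{\frac{n}{n-2}}$ as $t'\to0$. Therefore,
\[ a(t)\;\geq\;a_*:=\frac{n-2}{\omega}\:I^2\,C^{-\frac{n}{n-2}}\:. \]

Finally, we integrate~(\ref{L2}) over $\{h<t\}$. There is no contribution from
infinity: inserting the cutoff~$\eta_R$ produces an error of at most
$\|\nabla\eta_R\|_{L^n}\|\phi\|_{L^{2n/(n-2)}}\|\nabla\phi\|_{L^2(\{r>R\})}$,
which tends to zero. Since $|\phi|^2=h^{2q}w$, we obtain
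\begin{equation} \label{energy}
\int_{\{h<t\}}e(\phi)=\frac12\int_{\{h=t\}}\partial_\nu(h^{2q}w)
=q\,t^{2q-1}\,a(t)+\frac12\,t^{2q}\,b(t)\:.
\end{equation}
Letting $t\to1$ gives $\int_Ee(\phi)\geq q\,a_*$, which is~(\ref{ext}).

Suppose that equality holds. The functions $a(t)-a_*$ and $t^2b(t)$ are
non-negative and non-decreasing, and by~(\ref{energy}) they tend to zero as
$t\to1$. So they vanish identically. By~(\ref{bmon}) and~(\ref{wsub}),
$\tilde\phi$ is parallel. In view of~(\ref{conn}), this is the second equation
in~(\ref{exteq}). Moreover, $w$ is the constant
$a_*/((n-2)\,\omega C)=I^2\omega^{-2}C^{-2q}$, which is the first equation.
\QED

\section{The $L^2$-Estimate in Terms of the Capacity} \label{seccap}
Inside $\Omega$ we only use the pointwise identity
\begin{equation} \label{twist}
|\nabla\phi|^2=\frac1n\,|\D\phi|^2
+\sum_{j=1}^n\Big|\nabla_{j}\phi+\frac1n\,e_j\cdot\D\phi\Big|^2 ,
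\end{equation}
which underlies Friedrich's eigenvalue estimate~\cite{Fr}. It plays the same
role here as the trace inequality for the Hessian does in Ros' proof of the
Heintze--Karcher inequality~\cite{Ros}.

\begin{Thm} \label{thmcap}
For every Witten spinor $\psi$ and every compact set $\Omega\subset M$,
\begin{equation} \label{main}
\int_\Omega|\psi|^2\;\leq\;\frac{\omega}{n}\,\capa(\Omega)^{\frac{n}{n-2}}\:.
\end{equation}
\end{Thm}
\Proof If $f$ is a smooth test function for $\capa(\Omega)$ and $t\in(0,1)$ is
a regular value, then $\{f\geq t\}$ contains~$\Omega$, has smooth boundary and
admits the test function~$f/t$. Thus a non-empty $\Omega$ is contained in full
domains whose capacity is arbitrarily close to $\capa(\Omega)$, and we may
assume that $\Omega$ is itself a full domain.

Set $I=\int_\Omega|\psi|^2$ and $C=\capa(\Omega)$. Let $\phi$ be the solution of
\begin{equation} \label{phidef}
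\D\phi=\chi_\Omega\,\psi
\end{equation}
given by Lemma~\ref{lemsolve}, where $\chi_\Omega$ is the characteristic
function. We apply~(\ref{green}) on $\Omega\cup\{h\geq t\}$. Since $\D\psi=0$
and $|\psi|\leq1$,
\[ I=\int_{\{h=t\}}\la\nu\cdot\phi,\psi\ra\;\leq\;\int_{\{h=t\}}|\phi|\:. \]
Hence Proposition~\ref{prpext} applies. Combining it with~(\ref{twist}), we get
\begin{equation} \label{chain}
I=\int_\Omega e(\phi)+\int_Ee(\phi)
\;\geq\;\frac{I}{n}+\frac{n-1}{\omega}\:I^2\,C^{-\frac{n}{n-2}}\:.
\end{equation}
This implies~(\ref{main}).
\QED

\begin{Thm} \label{thmrigid}
For a domain~$\Omega$, equality holds in~(\ref{main}) if and only if $M$ is
Euclidean space and $\Omega$ is a ball.
\end{Thm}
\Proof Euclidean balls clearly give equality. For the converse we may assume
that $\Omega$ is full. Indeed, equality persists if we add the bounded
components of $M\setminus\Omega$, and $\psi$ must vanish on them. Once $M$ is
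known to be Euclidean, we have $|\psi|\equiv1$, so there were no such
components.

Write $C=R^{n-2}$, so that $I=\frac{\omega}{n}R^n$, and set $\beta=n|\phi|$.
Equality in~(\ref{chain}) gives~(\ref{exteq}) on~$E$ and
\begin{equation} \label{tw1}
\nabla_X\phi=-\frac1n\,X\cdot\psi\qquad\text{on }\Omega\:.
\end{equation}
These equations show that $\phi$ is $C^1$ up to $\partial\Omega$ from either
side. Comparing the tangential derivatives, we find
\begin{equation} \label{bdry}
\beta=R\:,\qquad\psi=-\frac{n}{n-2}\,\nabla h\cdot\phi
\qquad\text{on }\partial\Omega\:.
\end{equation}
Equation~(\ref{tw1}) says that $\phi$ is a twistor spinor with $\D\phi=\psi$.
Consequently~\cite[Chapter~1]{BFGK},
\begin{equation} \label{tw2}
\nabla_X\psi=\Lambda(X)\cdot\phi\qquad\text{on }\Omega\:,
\end{equation}
where the endomorphism $\Lambda$ of~$TM$ is a multiple of the Schouten tensor.
The equation $\la\D\psi,\phi\ra=0$ gives $\beta^2\,{\rm tr}\,\Lambda=0$.

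Consider the vector field $V=\frac12\nabla\beta^2$ on~$\Omega$. It is given by
$\la V,Y\ra=-n\,\la Y\cdot\psi,\phi\ra$, and (\ref{tw1}), (\ref{tw2}) imply
\[ \nabla_XV=|\psi|^2X+\frac{\beta^2}{n}\,\Lambda(X)\:,\qquad
X|\psi|^2=\frac2n\,\la V,\Lambda(X)\ra\:,\qquad\dive V=n\,|\psi|^2\:. \]
It follows that $Q=\beta^2|\psi|^2-|V|^2$ is locally constant (this is a known
first integral of the twistor equation~\cite{BFGK}). On~$\partial\Omega$,
(\ref{bdry}) gives $V=-\beta^2\nabla h/(n-2)$ and
$|\psi|=\beta|\nabla h|/(n-2)$. Hence $Q\equiv0$, and away from the zeros
of~$\phi$,
\[ \dive(\beta^{-n}V)=n\,\beta^{-n-2}\,Q=0\:. \]
The flux of $\beta^{-n}V$ through~$\partial\Omega$ is
$R^{-n}\int_\Omega\dive V=\omega$.

Let $x_j\in\Omega$ be a zero of~$\phi$. Then $\psi(x_j)\neq0$. Otherwise, the
linear system (\ref{tw1}), (\ref{tw2}) would force $\phi$ to vanish on a whole
component of~$\Omega$, contradicting~(\ref{bdry}). In normal coordinates~$y$
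around~$x_j$ we thus have $\beta=|\psi(x_j)|\,|y|+o(|y|)$ and
$V=|\psi(x_j)|^2y+o(|y|)$. So the zeros are isolated, and the divergence
theorem gives
\[ \sum_j|\psi(x_j)|^{2-n}=1\:. \]
As $|\psi|\leq1$, there is exactly one zero~$x_1$, and $|\psi(x_1)|=1$. By the
strong maximum principle $|\psi|\equiv1$. Then (\ref{L2}) and~(\ref{witten})
give $m=0$, and $M$ is Euclidean by the positive mass theorem. On the component
of~$\Omega$ which contains~$x_1$ we now have $\phi=-\frac1n(x-x_1)\cdot\psi$.
By~(\ref{bdry}), this component is a ball of radius~$R$. Its volume is~$I$, so
it is all of~$\Omega$.
\QED

\section{Estimates in Terms of the Mass} \label{secdev}
We now apply Theorem~\ref{thmcap} to sets whose capacity is controlled by the
mass.

\begin{Def}
The end is {\bf{harmonically flat}} if $g=u^{\frac{4}{n-2}}g_0$ on
$\{r>\rho\}$, where $u>0$ is a Euclidean harmonic function which tends to one
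at infinity. It is {\bf{Schwarzschild}} if $u$ is radial. Following~\cite{FKr},
we call
\[ \delta\psi=\psi-u^{-q}\psi_0 \]
the {\bf{Witten deviation}}.
\end{Def}
The mean of $u$ over the sphere of radius~$r$ is
$\bar u(r)=1+\frac m2\,r^{2-n}$. We introduce the function
\begin{equation} \label{Vdef}
\V(r)=\frac{\omega}{n}\Big(r^{n-2}+\frac m2\Big)^{\frac{n}{n-2}}\:,
\qquad\text{with}\qquad
\V'(r)=\omega\,r^{n-1}\,\bar u(r)^{\frac{2}{n-2}}\:.
\end{equation}
Dividing a Euclidean harmonic function by~$u$ gives a $g$-harmonic function.
Hence for $R>\rho$ the capacity potential of~$K_R$ is
$h=1-(1-(R/r)^{n-2})/u$. From~(\ref{pot}) we read off that
$\capa(K_R)=R^{n-2}+\frac m2$. Thus in every harmonically flat end,
\begin{equation} \label{KR}
\int_{K_R}|\psi|^2\;\leq\;\V(R)\qquad\text{for all }R>\rho\:.
\end{equation}
Furthermore, $\Theta=u^q\,\delta\psi$ is a Euclidean harmonic spinor which
tends to zero at infinity. By Lemma~\ref{lemkato} and the maximum principle,
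\begin{equation} \label{decay}
|\Theta|\;\leq\;\Big(\frac Rr\Big)^{n-1}\max_{\{r=R\}}|\Theta|
\qquad\text{for }r\geq R>\rho\:.
\end{equation}

\begin{Thm} \label{thmS}
If the end is Schwarzschild, every Witten spinor satisfies
\[ \int_K|\psi|^2+\int_{M\setminus K}|\delta\psi|^2
\;\leq\;\frac{\omega}{n}\Big(\rho^{n-2}+\frac m2\Big)^{\frac{n}{n-2}} . \]
\end{Thm}
\Proof We use the orthogonality observed in~\cite[Lemma~7.3]{FKr}. The
components of~$\Theta$ are decaying harmonic functions, so their spherical means
are multiples of~$r^{2-n}$. By~(\ref{decay}) these means vanish. Thus
$|\psi_0+\Theta|^2$ and $1+|\Theta|^2$ have the same spherical means. Since $u$
is radial, (\ref{dens}) and~(\ref{Vdef}) give
\begin{equation} \label{split}
\int_{K_R}|\psi|^2=\int_K|\psi|^2+\int_{K_R\setminus K}|\delta\psi|^2
+\V(R)-\V(\rho)\:.
\end{equation}
We insert~(\ref{KR}), cancel $\V(R)$ and let $R\to\infty$.
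\QED

Let us compare this with~\cite[Corollary~7.6]{FKr}, the $n$-dimensional form
of~(\ref{old}). There $m=2$, and the right side is
$c(n)\,(\rho+1)^n/(\sigma^2\inf\spec(\tilde{\D}^2))$, where $\sigma$ is the
radius of the sphere used in the compactification. The denominator is at most a
dimensional constant~\cite[proof of Theorem~7.5]{FKr}, whereas
$\V(\rho)\leq\frac{\omega}{n}(\rho+1)^n$. Also $\lambda\leq1$, because
$\lambda^{(n-2)/2}$ is radial and superharmonic in the end and equals one to
first order at $r=\rho$. Hence Theorem~\ref{thmS} implies the estimate
of~\cite{FKr}.

If $u$ is not radial, the identity~(\ref{split}) is lost. This is the difficulty
pointed out in~\cite{FKr}. With~(\ref{KR}) at hand we can do without the
identity, at the cost of a dimensional constant and of doubling the radius.

\begin{Thm} \label{thmH}
If the end is harmonically flat on $\{r>\rho\}$, every Witten spinor satisfies
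\[ \int_{K_{2\rho}}|\psi|^2+\int_{M\setminus K_{2\rho}}|\delta\psi|^2
\;\leq\;c(n)\,\Big(\rho^{n-2}+\frac m2\Big)^{\frac{n}{n-2}} . \]
\end{Thm}
\Proof Define $\ell\geq\rho$ by $\ell^{n-2}=\rho^{n-2}+\frac m2$, and let $c$
denote constants depending only on~$n$. Then $\V(2\ell)\leq c\,\ell^n$, so the
first integral is bounded by~(\ref{KR}). Harnack's inequality gives
$u\leq c\,\bar u$ for $r\geq2\rho$. Using (\ref{dens}), (\ref{Vdef})
and~(\ref{KR}), we obtain
\[ \int_{\{2\rho<r<2\ell\}}|\delta\psi|^2
\;\leq\;2\int_{K_{2\ell}}|\psi|^2
+2\int_{\{2\rho<r<2\ell\}}u^{\frac{2}{n-2}}\,d^nx\;\leq\;c\,\V(2\ell)\:. \]
For $r\geq2\ell$ we have $\bar u\leq2$, hence $u\leq c$ and
$|\Theta|\leq u^q+1\leq c$. Then~(\ref{decay}) gives
$|\Theta|\leq c\,(\ell/r)^{n-1}$, and
$\int_{\{r>2\ell\}}|\delta\psi|^2
=\int_{\{r>2\ell\}}u^{\frac{2}{n-2}}|\Theta|^2\,d^nx\leq c\,\ell^n$.
\QED

We return to a general asymptotically flat end. The following proof uses the
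level set analysis of~\cite{F}, with $|\psi|$ replaced by~$|\psi|^{1/q}$.

\begin{Thm} \label{thmmass}
For every Witten spinor and $0<\tau<1$,
\[ \int_{\{|\psi|\leq\tau\}}|\psi|^2\;\leq\;
\frac{\omega}{n}\left(\frac{m}{2\,(1-\tau^{1/q})}\right)^{\frac{n}{n-2}} . \]
\end{Thm}
\Proof Let $f=|\psi|^{1/q}$. The sets $\{f\leq t\}$ with $t<1$ are compact. For
regular values $t\in(0,1)$ set $\Phi(t)=\int_{\{f=t\}}|\nabla f|$. This function
is non-decreasing by Lemma~\ref{lemkato}. By~(\ref{L2}) and~(\ref{witten}),
\[ q\,t^{2q-1}\,\Phi(t)=\int_{\{f\leq t\}}e(\psi)
\;\leq\;\frac{(n-1)\,\omega}{2}\:m\:. \]
Letting $t\to1$, we conclude that $\Phi\leq(n-2)\,\omega\,m/2$ for all regular
values. For $t<t'<1$, the test function $\min\{1,(t'-f)_+/(t'-t)\}$ and the
coarea formula now give
\[ \capa\{f\leq t\}\;\leq\;\frac{m}{2\,(t'-t)}\:. \]
We take $t=\tau^{1/q}$, let $t'\to1$ and apply Theorem~\ref{thmcap}.
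\QED

\section{Optimality of the Estimates} \label{secopt}
\begin{Thm} \label{thmopt}
Let $n\geq3$ and $m>0$. There are asymptotically flat spin manifolds $M_j$ with
one end, non-negative scalar curvature and mass~$m$, which are Schwarzschild on
$\{r>\rho_j\}$ with $\rho_j\to0$ and have the following property. For any
Witten spinors $\psi_j$ on~$M_j$, all $\rho>0$ and all $\tau\in(0,1)$,
\[ \int_{K_\rho}|\psi_j|^2\;\to\;\V(\rho)\:,\qquad
\int_{\{|\psi_j|\leq\tau\}}|\psi_j|^2\;\to\;
\frac{\omega}{n}\left(\frac{m}{2\,(1-\tau^{1/q})}\right)^{\frac{n}{n-2}} . \]
\end{Thm}
\Proof {\em{Step 1: A superharmonic function.}} Let
$T=(\R/2\pi\mathbb{Z})^{n-2}$ be the flat torus, of volume~$|T|$, with the spin
structure for which the constant spinors are parallel. On $T\times\R^2$ we
denote the second variable by~$z$, the origin by~$o$, and Euclidean coordinates
centered at~$o$ by~$y$. Fourier expansion on~$T$ gives a solution of
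$-\Delta\Gamma=(n-2)\,\omega\,\delta_o$ whose non-constant modes decay
exponentially in~$|z|$. It satisfies $\Gamma=|y|^{2-n}+\mathcal{O}(1)$
near~$o$ and
\[ \Gamma=-\kappa_0\log|z|+\mathcal{O}(1)\quad\text{as }|z|\to\infty\:,
\qquad\kappa_0=\frac{(n-2)\,\omega}{2\pi\,|T|}\:. \]
Fix $\varepsilon>0$ and set $\kappa=(1+2\varepsilon)\,\kappa_0$. Choose a smooth
convex function $\vartheta$ with $\vartheta(t)=|t|$ for $|t|\geq1$, and let
$\min_*(f_1,f_2)=\frac12(f_1+f_2-\vartheta(f_1-f_2))$. For harmonic functions
$f_1,f_2$, this smoothed minimum is superharmonic. Define
\[ W=\begin{cases}
\min_*\big((1+\varepsilon)\Gamma,\;|y|^{2-n}+A_1\big)&\text{if }0<|y|<1\\
\min_*\big((1+\varepsilon)\Gamma,\;A_2-\kappa\log|z|\big)&\text{if }|z|>2\\
(1+\varepsilon)\Gamma&\text{otherwise}.
\end{cases} \]
For large constants $A_1,A_2$, we have $W=(1+\varepsilon)\Gamma$ near $|y|=1$
and near $|z|=2$. So $W$ is smooth and superharmonic away from~$o$. By the
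asymptotics of~$\Gamma$, there are $\delta\in(0,1)$ and $L_0>2$ with
\[ W=|y|^{2-n}+A_1\quad\text{for }|y|\leq\delta\:,\qquad
W=A_2-\kappa\log|z|\quad\text{for }|z|\geq L_0\:. \]

{\em{Step 2: The manifolds.}} Fix a rotationally symmetric metric $\gamma$
on~$S^2$ of non-negative curvature which contains a flat unit disc around one
pole. The operator $-4q\Delta_\gamma+s_\gamma$ is positive definite. Its
Green's function~$G$ at this pole is positive and rotationally symmetric, and it
is harmonic in the punctured disc. After normalization, $G=A_3-\log|z|$ there,
with $A_3>0$.

For $L>L_0$ let $X_L=T\times(S^2,L^2\gamma)$, with the product spin structure.
It contains the flat region $T\times\{|z|\leq L\}$, in which
$G=A_3+\log(L/|z|)$. On $M_L=X_L\setminus\{o\}$ we define
\[ U=\begin{cases}
W-A_2+\kappa\,(A_3+\log L)&\text{in the flat region}\\
\kappa\,G&\text{elsewhere}.
\end{cases} \]
The two expressions agree for $L_0\leq|z|\leq L$, so $U$ is smooth. It is
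positive by the minimum principle, and $-4q\Delta U+sU\geq0$.
By~(\ref{conf}), the metric $U^{\frac{4}{n-2}}g_{X_L}$ on~$M_L$ has non-negative
scalar curvature. In the coordinates $x=y/|y|^2$ it is, for $r>1/\delta$, the
Schwarzschild metric of mass~$m_L$, where
\begin{equation} \label{mL}
\frac{m_L}{2}=A_1-A_2+\kappa\,(A_3+\log L)=\kappa\log L+\mathcal{O}(1)
\qquad\text{as }L\to\infty\:.
\end{equation}

{\em{Step 3: A lower bound.}} Let $\psi$ be a Witten spinor on~$M_L$. Then
$S=U^q\psi$ is harmonic for the product metric, and $|y|^{n-1}|S|\to1$ as
$y\to0$. Because of this growth, the distribution $\D S$ is a constant spinor
times~$\delta_o$. Subtracting the fundamental solution, we get
\[ S=\frac{y}{|y|^n}\cdot\xi+(\text{smooth})\qquad\text{with }|\xi|=1\:. \]
We extend $\xi$ to a parallel spinor on the flat region. For
$L_0\leq\ell\leq L$, Green's formula~(\ref{green}) in the product metric gives
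$\int_{\{|z|=\ell\}}\la\nu\cdot S,\xi\ra=-\omega$. By the Schwarz inequality,
\[ \int_{\{|z|=\ell\}}|S|^2\;\geq\;\frac{\omega^2}{2\pi\ell\,|T|}
=\frac{\omega\,\kappa_0}{(n-2)\,\ell}\:. \]
On this hypersurface $U\geq\kappa\log(L/\ell)$. Using~(\ref{dens}), we obtain
in the metric of~$M_L$
\[ \int_{K_{1/\delta}}|\psi|^2\;\geq\;\frac{\omega\,\kappa_0}{n-2}
\int_{L_0}^L\Big(\kappa\log\frac L\ell\Big)^{\frac{2}{n-2}}\frac{d\ell}{\ell}
=\frac{1}{1+2\varepsilon}\:\frac{\omega}{n}
\Big(\kappa\log\frac{L}{L_0}\Big)^{\frac{n}{n-2}} . \]

{\em{Step 4: The limit.}} We multiply all lengths in~$M_L$ by
$(m/m_L)^{1/(n-2)}$. The mass becomes~$m$. By~(\ref{mL}), as $L\to\infty$ the
inner radius of the Schwarzschild region tends to zero, and the above lower
bound tends to $\V(0)/(1+2\varepsilon)$. Choosing $\varepsilon_j\to0$ and then
$L_j$ large, we get manifolds $M_j$ with $\rho_j\to0$ and
$\liminf\int_{K_{\rho_j}}|\psi_j|^2\geq\V(0)$. Theorem~\ref{thmS} now implies
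\[ \int_{K_{\rho_j}}|\psi_j|^2\to\V(0)\:,\qquad
\int_{\{r>\rho_j\}}|\delta\psi_j|^2\to0\:, \]
and the first assertion follows from~(\ref{split}).

By interior elliptic estimates, $\delta\psi_j\to0$ uniformly on each sphere
$\{r=\rho\}$. If $\bar u(\rho)^{-q}<\tau$, then for large~$j$ we have
$|\psi_j|\leq\tau$ on this sphere, and hence on~$K_\rho$ by the maximum
principle. The lower limit of $\int_{\{|\psi_j|\leq\tau\}}|\psi_j|^2$ is
therefore at least
\[ \V(\rho)=\frac{\omega}{n}
\left(\frac{m}{2\,(1-\bar u(\rho)^{-1})}\right)^{\frac{n}{n-2}} . \]
Letting $\bar u(\rho)^{-q}$ increase to~$\tau$ and using Theorem~\ref{thmmass},
we obtain the second assertion.
\QED

These examples also show that the eigenvalue in~(\ref{old}) has no lower bound
in terms of $m$ and~$\rho$. Take the test spinor $\eta(|z|/L)\,U^{-q}\xi$ with a
fixed non-zero $\eta\in C_0^\infty((\frac12,1))$. It is supported in~$K$, where
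the compactification leaves the metric unchanged. On its support, $U$ lies
between positive constants independent of~$L$. After the rescaling in Step~4,
its Rayleigh quotient is therefore $\mathcal{O}(L^{-2}(\log L)^{2/(n-2)})$.

Theorem~\ref{intro2} is the case $n=3$ of Theorems~\ref{thmcap}
and~\ref{thmrigid}. Theorems~\ref{intro1} and~\ref{intro3} follow in the same
way from Theorems~\ref{thmS}, \ref{thmmass} and~\ref{thmopt}.

\section{Sobolev, Isoperimetric and Curvature Estimates} \label{secappl}
We finally return to the problem which motivated~\cite{FKr}, namely to do
without the isoperimetric constant of~$M$. The passage from capacity estimates
to Sobolev inequalities in the next proof is due to Maz'ya~\cite{Ma}.

\begin{Thm} \label{thmsob}
For every Witten spinor $\psi$ and all $f\in C_0^\infty(M)$,
\[ \frac{n(n-2)}{4}\,\vol(S^n)^{\frac2n}
\left(\int_M|f|^{\frac{2n}{n-2}}\,|\psi|^2\right)^{\frac{n-2}{n}}
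\;\leq\;\int_M|\nabla f|^2\:. \]
The constant is optimal on every~$M$.
\end{Thm}
\Proof Let $t_1=\max|f|>0$. For regular values $t\in(0,t_1)$ set
$\Phi(t)=\frac{1}{(n-2)\omega}\int_{\{|f|=t\}}|\nabla f|>0$, and let
$P(t)=\int_0^td\tau/\Phi(\tau)$. For fixed $t<t_1$ and $j>0$, consider
$F(\tau)=\int_0^{\min\{\tau,t\}}\min\{1/\Phi,j\}$. Since $F'^2\Phi\leq F'$, the
test function $F(|f|)/F(t)$ gives $\capa\{|f|\geq t\}\leq1/F(t)$. Letting
$j\to\infty$, we obtain
\[ 0<\capa\{|f|\geq t\}\leq1/P(t)\:. \]
In particular, $P$ is finite on $[0,t_1)$. As $P'>0$ almost everywhere, its
inverse is absolutely continuous. We extend $P^{-1}$ by the constant~$t_1$ if
necessary and define $f^*(x)=P^{-1}(|x|^{2-n})$ on~$\R^n$. This function tends
to zero at infinity, and
\[ \int_{\R^n}|\nabla f^*|^2\,d^nx=(n-2)\,\omega\int_0^{t_1}\Phi(t)\,dt
=\int_M|\nabla f|^2\:. \]
By Theorem~\ref{thmcap},
\[ \int_{\{|f|\geq t\}}|\psi|^2\;\leq\;\frac{\omega}{n}\,P(t)^{-\frac{n}{n-2}}
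=\vol\{f^*\geq t\}\:. \]
Hence $\int_M|f|^{\frac{2n}{n-2}}|\psi|^2\leq
\int_{\R^n}(f^*)^{\frac{2n}{n-2}}\,d^nx$, and the claim follows from the sharp
Euclidean Sobolev inequality~\cite{Au, Ta}, which has the stated constant.
Optimality is seen by translating Euclidean test functions to infinity in the
asymptotic end.
\QED

\begin{Thm} \label{thmiso}
For every Witten spinor $\psi$ and every domain $\Omega\subset M$,
\[ \int_{\partial\Omega}|\psi|\;\geq\;\frac23\,
\Big(\frac{\omega}{n}\Big)^{\frac1n}
\left(\int_\Omega|\psi|^2\right)^{\frac{n-1}{n}} . \]
\end{Thm}
\Proof We bound the solution $\phi$ of~(\ref{phidef}) pointwise by Stampacchia's
truncation method~\cite{St}. For $k\geq0$ define $R(k)\geq0$ by
\[ \frac{\omega}{n}\,R(k)^n=\int_{\Omega\cap\{|\phi|\geq k\}}|\psi|^2\:. \]
We may assume that $R_0=R(0)$ is positive. For $k>0$, the spinor
$\phi_k=(1-k/|\phi|)_+\,\phi$ lies in $W^{1,2}$ and has compact support. On
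$\{|\phi|>k\}$ write $\phi=|\phi|\,\hat\phi$. Then
$\phi_k=(|\phi|-k)\,\hat\phi$ and
\[ \la\nabla\phi,\nabla\phi_k\ra
=|\nabla|\phi||^2+|\phi|\,(|\phi|-k)\,|\nabla\hat\phi|^2
\geq|\nabla\phi_k|^2\:,\qquad\la\phi,\phi_k\ra\geq|\phi_k|^2\:. \]
So~(\ref{L1}) and its polarized form give
$\|\D\phi_k\|_{L^2}^2\leq\int_\Omega\la\psi,\D\phi_k\ra$. The last integrand
vanishes where $|\phi|<k$, and the Schwarz inequality yields
\[ \int_M|\nabla|\phi_k||^2\;\leq\;\|\D\phi_k\|^2_{L^2}
\;\leq\;\frac{\omega}{n}\,R(k)^n\:. \]
For $k'>k$ we use $|\phi_k|/(k'-k)$ as a test function for the capacity of
$\Omega\cap\{|\phi|\geq k'\}$. Theorem~\ref{thmcap} gives
\[ R(k')^{n-2}\;\leq\;\frac{R(k)^n}{n(n-2)\,(k'-k)^2}\:. \]
By monotonicity this also holds for $k=0$. Let $\theta=\frac{n-2}{n}$ and
$k_j=\frac32R_0\,(1-\theta^j)$. Note that $\theta^{n-1}\geq\frac19$ for all
$n\geq3$. If $R(k_j)\leq\theta^jR_0$, then
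\[ R(k_{j+1})^{n-2}\;\leq\;\frac{(\theta^jR_0)^{n-2}}{9\,\theta}
\;\leq\;(\theta^{j+1}R_0)^{n-2}\:. \]
By induction, $R(\frac32R_0)=0$. Thus $|\phi|\,|\psi|\leq\frac32R_0\,|\psi|$
almost everywhere on~$\Omega$, and by continuity everywhere on~$\Omega$. Green's
formula now gives
\[ \frac{\omega}{n}\,R_0^n=\int_{\partial\Omega}\la\nu\cdot\phi,\psi\ra
\;\leq\;\frac32\,R_0\int_{\partial\Omega}|\psi|\:, \]
which is the assertion.
\QED

For the curvature estimate, let $\psi_1,\ldots,\psi_N$, $N=2^{[n/2]}$, be Witten
spinors whose limits form an orthonormal basis for the Hermitian product. Let
$B_x$ be the linear map which sends a constant spinor at infinity to the value
at~$x$ of the corresponding harmonic spinor. Then $\Pi(x)=B_xB_x^*$ is the
spinor operator of~\cite{FK}; we denote its lowest eigenvalue by~$p(x)$. If the
metric decays with rate $\alpha=n-2$, the Riemann tensor satisfies
\begin{equation} \label{finster}
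\int_M|\Rm|^2\,p\;\leq\;c(n)\,\Big(m\,\sup_M|\Rm|
+\sqrt m\;\|\nabla\Rm\|_{L^2(M)}\Big)
\end{equation}
(see~\cite[Lemmas~3.1 and~3.2]{F}, based on~\cite{BF, FK}; for $n=3$ note that
$p\leq|\psi_1|^2$). In~\cite{F} the set where $p$ is small is enclosed by level
sets, whose area is estimated under a volume or a spectral bound.
Theorem~\ref{thmcap} provides the required volume bound on every~$M$.

\begin{Thm} \label{thmcurv}
Suppose that $\alpha=n-2$. Then there is a compact set $\Omega\subset M$ with
smooth boundary, possibly empty, such that
\[ |\partial\Omega|\leq c\;m^{\frac{n-1}{n-2}}\:,\qquad
\int_{M\setminus\Omega}|\Rm|^2\leq c\,\Big(m\,\sup_M|\Rm|
+\sqrt m\;\|\nabla\Rm\|_{L^2(M)}\Big)\:, \]
where $c$ depends only on the dimension.
\end{Thm}
\Proof Let $\zeta=\sum_{i=1}^N(1-|\psi_i|^2)=N-{\rm Tr}\,\Pi$. Since
$\|B_x\|\leq1$, the eigenvalues of~$\Pi$ lie in $[0,1]$, and so $p\geq1-\zeta$.
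The function $\zeta$ is non-negative and tends to zero at infinity. For regular
values $t>0$, (\ref{L2}) and~(\ref{witten}) give
\[ \int_{\{\zeta=t\}}|\nabla\zeta|
=2\sum_{i=1}^N\int_{\{\zeta\geq t\}}e(\psi_i)\;\leq\;c\,m\:,
\qquad\text{hence}\qquad
\int_{\{\zeta\leq1/2\}}|\nabla\zeta|^2\;\leq\;c\,m\:. \]
The test function $\min\{1,(8\zeta-1)_+\}$ shows that the set
$Z=\{\frac14\leq\zeta\leq\frac12\}$ has capacity at most~$c\,m$. As
$|\psi_1|^2\geq\frac12$ on~$Z$, Theorem~\ref{thmcap} implies
$\vol(Z)\leq c\,m^{\frac{n}{n-2}}$. By the coarea formula and the Schwarz
inequality,
\[ \int_{1/4}^{1/2}|\{\zeta=t\}|\,dt=\int_Z|\nabla\zeta|
\;\leq\;c\;m^{\frac{n-1}{n-2}}\:. \]
So there is a regular value $t\in[\frac14,\frac12]$ for which
$\Omega=\{\zeta\geq t\}$ satisfies the area bound. Outside~$\Omega$ we have
$p\geq\frac12$, and we apply~(\ref{finster}).
\QED

\end{document}
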